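\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\lo}{\longrightarrow}

\begin{document}

\title{The log $p$-adic relative monodromy-weight conjecture\\
over arbitrary bases and in extreme weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.---}
Nakkajima has reduced his log $p$-adic relative monodromy-weight conjecture to the absolute conjecture, for bases of finite type over a discrete valuation ring. We prove this reduction over every $p$-adic PD-base, assuming the absolute conjecture at a single point. We then prove the relative conjecture unconditionally for the outermost weights of every graded piece, in all dimensions and characteristics. The next pair of weights, and hence the whole conjecture in degrees at most $2$, follows if the strata lift to characteristic $0$ one at a time. For threefolds the whole conjecture follows if these lifts agree along the double surfaces of positive geometric genus. The general conjecture is not proved here.

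$${\bf Contents}$$
\noindent
\S\ref{sec:intro}. Introduction\\
\S\ref{sec:cx}. Bifiltered complexes and standard submodules\\
\S\ref{sec:rk}. Constancy of ranks\\
\S\ref{sec:deg}. Degenerations of the two spectral sequences\\
\S\ref{sec:ind}. Index theorems on the strata\\
\S\ref{sec:ext}. Extreme weights\\
\S\ref{sec:three}. SNCL threefolds\\
References

\section{Introduction}\label{sec:intro}

Steenbrink--Zucker \cite{SZ} and El Zein \cite{E} constructed the relative monodromy filtration for a projective semistable family over a disk with a horizontal SNCD (simple normal crossing divisor). In characteristic $p>0$, the weight filtration on the log crystalline cohomology of a proper SNCL (simple normal crossing log) scheme is due to Mokrane \cite{M} and, in families, to Nakkajima \cite{N2}. In \cite{N1} Nakkajima has added a horizontal divisor to this theory and has conjectured the analogue of the result over the disk. We begin by recalling his conjecture and his theorem.

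Let $(S,\mathcal I,\delta)$ be a $p$-adic formal PD-family of log points. Thus $S$ is a $p$-adic formal scheme with a log structure locally associated to ${\mathbb N}\ni1\mapsto0$, and $\mathcal I\ni p$ is a quasi-coherent PD-ideal whose divided powers are compatible with those of $p$. We do not assume that $S$ is noetherian or flat over $\Z_p$. Let $S_0\subset S$ be defined by $\mathcal I$. In this introduction $S_0$ is assumed to be connected. Let $(X,D)/S_0$ be a proper SNCL scheme of pure relative dimension $n$ with a relative SNCD. Let $D^{(k)}$ be the disjoint union of the $k$-fold intersections of the components of $D$, with $D^{(0)}=X$. The sheaf
$$H^q:=R^qf_{(X,D)/S*}(\cO_{(X,D)/S})\otimes_\Z\Q$$
has a weight filtration $P$, a filtration $P^D$ by the number of poles along $D$, and a monodromy operator $N$. For $q,k,e\geq0$ the power $N^e$ induces
\begin{equation*}
\nu^e_{q,k}\colon \gr^P_{q+k+e}\gr^{P^D}_kH^q\lo\gr^P_{q+k-e}\gr^{P^D}_kH^q(-e).
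\tag{1.0.1}
\end{equation*}

\begin{conj}[{\cite[(1.5)]{N1}}]\label{conj}
If $X$ is projective over $S_0$, then every $\nu^e_{q,k}$ is an isomorphism.
\end{conj}

We call $X$ {\it pure} if all these maps are isomorphisms for $(X,\emptyset)$. The absolute conjecture \cite[(1.2)]{N1} says that every projective $X$ is pure. Purity is known in dimension at most $2$ (see \cite[\S13]{N1}) and for special fibers of semistable families in equal characteristic \cite[(5.5.3)]{N2}. It is also known if the underlying scheme of $X$ lifts to a projective simple normal crossing scheme in characteristic $0$ (\cite[(3.3)]{N3}; see also \cite{N4}). The case $q=1$ is due to Kajiwara and Achinger \cite{A}. For cases in mixed characteristic see \cite{I1}, \cite{I2} and \cite{BKV}.

\begin{theo}[{\cite[(1.6)]{N1}}]\label{theo:old}
Suppose that $S$ is topologically of finite type over a complete discrete valuation ring of mixed characteristic with perfect residue field. If all the $D^{(k)}/S$ are pure, then {\rm(\ref{conj})} holds for $(X,D)$.
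\end{theo}

Our first result removes the hypothesis on $S$. For a geometric point $s\colon\Spec\kappa\to S_0$, we regard $(X_s,D_s)$ over the base $W(\kappa)$.

\begin{theo}\label{theo:base}
Let $S$ be arbitrary and let $(X,D)/S_0$ be proper.

$(1)$ The sheaves $H^q$ and $\gr^P_w\gr^{P^D}_kH^q$ are locally direct summands of finite free $\cO_S\otimes\Q$-modules. The spectral sequence of $P$ degenerates at $E_2$ after tensoring with $\Q$.

$(2)$ If $\nu^e_{q,k}$ is injective $($resp.~surjective$)$ for one geometric fiber, then it is so over $S$.

$(3)$ Suppose that, for each $k$, the fiber $D^{(k)}_s$ is pure for some $s$. Then all the $\nu^e_{q,k}$ are isomorphisms over $S$, and the spectral sequence of $P^D$ degenerates at $E_2$ after tensoring with $\Q$.
\end{theo}

In particular, \cite[(1.7), (1.8)]{N1} hold over every base allowed in (\ref{conj}).

Next we drop the hypothesis of purity. In the rest of this introduction, assume that one geometric fiber $X_s$ is projective, and fix an ample line bundle $L$ on it. Set
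$$\omega(q,k):=\min\{q,2n-q\}-k.$$
The weights of $\gr^{P^D}_kH^q$ lie between $q+k-\omega(q,k)$ and $q+k+\omega(q,k)$.

\begin{theo}\label{theo:ext}
The map $\nu^e_{q,k}$ is an isomorphism for $e\geq\omega(q,k)$, and it is injective for $e=q-k-1$.
\end{theo}

Thus (\ref{conj}) holds in every dimension for $q\leq1$ and $q\geq2n-1$. In an arbitrary degree $q$ it holds for the graded pieces with $k\geq\min\{q,2n-q\}-1$.

For the next pair of weights we use a hypothesis on the individual strata.

\begin{defi}\label{defi:lift}
A {\it stratum} of $(X_s,D_s)$ is a connected component of an intersection of at least one irreducible component of $X_s$ with any number of components of $D_s$. The {\it boundary divisors} of a stratum $V$ are the strata of codimension one in $V$. A {\it lift} of $V$ consists of a smooth projective lift of $(V,L|_V)$ and, inside it, smooth lifts of the boundary divisors, over a discrete valuation ring finite and flat over $W(\kappa)$.
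\end{defi}

\begin{theo}\label{theo:loc}
Suppose that every stratum $V$ of dimension at least $3$ has a lift or satisfies $b_3(V)=b_1(V)$. Then $\nu^e_{q,k}$ is an isomorphism for $e\geq\omega(q,k)-1$. In particular, {\rm(\ref{conj})} holds for $q\leq2$ and for $q\geq2n-2$.
\end{theo}

No compatibility between the lifts is required. The hypothesis is empty for $n\leq2$, so (\ref{theo:loc}) contains \cite[(1.7)]{N1}. For threefolds a partial compatibility gives everything.

\begin{theo}\label{theo:three}
Let $n=3$. Suppose that each irreducible component of $X_s$ has a lift as a stratum of $(X_s,\emptyset)$, all over the same ring. Suppose that every double surface $Z\subset V\cap V'$ satisfies one of the following conditions$:$

$(a)$ $H^2(Z,\cO_Z)=0$\textup{;}

$(b)$ $H^2(V,\cO_V)=H^2(V',\cO_{V'})=0$\textup{;}

$(c)$ the lifts of the scheme $Z$ obtained from $V$ and from $V'$ are isomorphic as lifts.

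\noindent
Then {\rm(\ref{conj})} holds for $(X,D)$, for every relative SNCD $D$.
\end{theo}

\begin{coro}\label{coro:p}
For $n,d\geq1$ there is a number $p_0(n,d)$ with the following property. Suppose that $p>p_0(n,d)$, that $L$ is very ample, and that the degree of each stratum plus the degrees of its boundary divisors is at most $d$. Then the conclusion of {\rm(\ref{theo:loc})} holds. If moreover $n=3$ and every double surface satisfies $(a)$ or $(b)$, then {\rm(\ref{conj})} holds.
\end{coro}

The bound does not depend on the number of components of $X_s$ or on how they are glued.

Several of our tools have earlier sources. Theorem (\ref{theo:base}) combines Dwork's trick as used in \cite{BO}, Ogus' proof of the flatness of convergent isocrystals \cite{O}, and Nakayama's specialization to finite fields \cite{Ny}. The use of the Hodge index theorem and of Picard varieties goes back to Rapoport--Zink \cite{RZ}; see also \cite{M}, \cite{Sa}, \cite{I1} and \cite{A}. When $D=\emptyset$ and $X$ has a smooth projective generic fiber, the extreme weights can be treated by their methods and the Lefschetz theorems on that fiber. Here there is no generic fiber, and we have to control the Gysin maps of $D$ into groups whose purity is unknown. This is done by (\ref{lemm:dd}), a form of the $dd^c$-lemma of \cite{BGS} which needs only an index theorem.

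The sections have the following contents.

In \S\ref{sec:cx} we list the facts from \cite{N1} that we use.

In \S\ref{sec:rk} we show that the relevant ranks are constant over an arbitrary base.

In \S\ref{sec:deg} we prove (\ref{theo:base}) and express (1.0.1) through the strata.

In \S\ref{sec:ind} we prove the index lemmas.

In \S\ref{sec:ext} we prove (\ref{theo:ext}) and (\ref{theo:loc}).

In \S\ref{sec:three} we prove (\ref{theo:three}) and (\ref{coro:p}).

\bigskip\noindent
{\bf Notations.}
(1) $V_{m,k}$ is the disjoint union of the intersections of $m+1$ smooth components of $X$ with $k$ components of $D$. It is smooth of relative dimension $n-m-k$.

(2) We order the components and thereby trivialize all orientation sheaves.

(3) Tate twists are usually omitted. Over $p$-adic bases, $R\Gamma$ includes the derived limit over the reductions modulo powers of $p$.

\section{Bifiltered complexes and standard submodules}\label{sec:cx}

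In this section and the next, $S={\rm Spf}\,R$ is affine, $I\subset R$ is the PD-ideal, and a generator $t$ of the log structure is fixed. Base changes preserve this generator unless we say otherwise.

The complex $(A,P^D,P)$ of \cite[(1.4)]{N1} is obtained by cohomological descent from double complexes
$$A^{ij}=(\cO_{\mathfrak D}\otimes\Omega^{i+j+1})/P'_j\qquad(i,j\geq0)$$
with differentials $-\nabla$ and $\theta\wedge$, where $\theta=d\log t$. Here $\mathfrak D$ is a log PD-envelope, and $P'_j$ consists of the forms having at most $j$ logarithmic poles along the components of $X$. In particular, $A^{ij}=0$ for $j>n$.

\begin{rema}
As in \cite{SZ}, forms in $P'_j$ may have arbitrary logarithmic poles along $D$. This is the filtration \cite[(4.2.9)]{N1}. The formula \cite[(5.0.3)]{N1} refers to (4.2.7) instead, but it is (4.2.9) that yields the graded pieces stated in \cite[(1.4)]{N1}.
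\end{rema}

We use the following facts (\cite[(5.4), (5.5), (6.1), (7.4), (7.5)]{N1}). The complex $A$ computes log crystalline cohomology and is functorial in the base. The filtrations $P^D_kH^q$ and $P_{q+w}H^q$ are the images of the cohomologies of $P^D_kA$ and $P_wA$. The projections $A^{ij}\to A^{i-1,j+1}$ define an endomorphism $\nu$ which preserves $P^D$, lowers $P$ by $2$, and induces $N$. Finally, residues give
\begin{align*}
\gr^{P^D}_kA&\simeq A(D^{(k)})(-k)[-k],\tag{2.1.1}\\
\gr^P_wA&\simeq\bigoplus_{i,j,k\geq0,\ i-j+k=w}Ru_{V_{i+j,k}/R*}(\cO)(-i-k)[-i-j-k].\tag{2.1.2}
\end{align*}
The first isomorphism respects $\nu$, and it respects $P$ up to the shift by $k$. In the second, $P^D$ is the filtration by the index $k$.

\begin{defi}\label{defi:std}
The {\it standard complexes} are
$$K=R\Gamma\bigl(X,(P_w/P_{w'})(P^D_k/P^D_{k'})A\bigr)\qquad(w'\leq w,\ k'\leq k).$$
The {\it standard maps} between the modules $H^q(K)[1/p]$ are those induced by inclusions, projections and $\nu$. A {\it standard submodule} of $H^q(K)[1/p]$ is obtained from zero submodules and whole modules by finitely many sums, intersections, images under standard maps, and inverse images under standard maps.
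\end{defi}

We regard a standard submodule as a recipe, which can be applied to any pair over any base. The source, target, kernel and cokernel of $\nu^e_{q,k}$ are quotients of standard submodules by standard submodules.

If $I=pR$, then the standard complexes are perfect and commute with derived base change. Indeed, by (2.1.2) it suffices to check this for the crystalline cohomology of a proper smooth $R/p$-scheme. That complex is derived $p$-complete, and modulo $p$ it is de Rham cohomology, for which both assertions hold.

\section{Constancy of ranks}\label{sec:rk}

In this section we reduce questions about standard submodules to finite fields.

For $x\in I$ we have $x^p=p!\,\delta_p(x)\in pR$. Hence the $p$-th power map defines a ring homomorphism $R/I\to R/p$. Let $(X',D')$ be the strict base change of $(X,D)$ by this homomorphism.

\begin{prop}\label{prop:dwork}
There are isomorphisms from the modules $H^q(K)[1/p]$ for $(X',D')/(R,pR)$ to those for $(X,D)/(R,I)$. They identify the standard submodules and commute with base change.
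\end{prop}

\begin{proof}
The reduction $(X^{[p]},D^{[p]})$ of $(X',D')$ modulo $I$ is the strict base change of $(X,D)$ by the Frobenius of $R/I$. Its complex over $(R,I)$ equals the complex of $(X',D')$ over $(R,pR)$, because the PD-envelopes are the same.

The absolute Frobenius induces a morphism $g\colon(X,D)\to(X^{[p]},D^{[p]})$. It lies over the endomorphism of $S$ which is the identity on $R$ and sends $t$ to $t^p$. Choose embeddings compatible with $g$ as in \cite[(6.0.4)]{N1}. The pull-back $g^*$ of forms preserves the pole filtrations, and $g^*\theta=p\theta$. Therefore
$$\Phi:=p^{\,n-j}g^*\quad\text{on }A^{ij}\qquad(0\leq j\leq n)$$
is a morphism of bifiltered complexes, and $\nu\Phi=p\Phi\nu$. No division by $p$ is involved, so $R$ may have $p$-torsion.

On each summand of (2.1.2), $\Phi$ is a power of $p$ times the pull-back by the relative Frobenius of $V_{i+j,k}$. For a smooth scheme of relative dimension $r$ over any PD-base with $p\in I$, the cone of this pull-back has cohomology sheaves killed by $p^r$ \cite{St}. This bound is uniform in the reductions of $R$ modulo powers of $p$. Hence $\Phi$ is a quasi-isomorphism on each standard complex after inverting $p$. The factor $p$ in $\nu\Phi=p\Phi\nu$ does not affect images or inverse images. The construction commutes with base change.
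\end{proof}

\begin{prop}\label{prop:ft}
Let the base be $(B,pB)$, where $B$ is topologically of finite type over $\Z_p$. Then each $H^q(K)[1/p]$ is finite projective, and its standard submodules are direct summands. They commute with every base change $(B,pB)\to(R,pR)$.
\end{prop}

\begin{proof}
Let $\mathfrak m$ be a maximal ideal of $B[1/p]$. Its residue field $F$ is finite over $\Q_p$, and $B_c:=B[1/p]/\mathfrak m^c$ is canonically an $F$-algebra for every $c\geq1$. Let $\sigma_1\colon B\to B_c$ be the projection, and let $\sigma_2$ be the composite $B\to F\to B_c$. Let $B'\subset B_c$ be the ring generated by $\sigma_2(B)$ and the elements $(\sigma_1(b)-\sigma_2(b))/p$, where $b$ runs through finitely many topological generators of $B$. These elements are nilpotent, so $B'$ is finite over $\Z_p$. Both $\sigma_i$ take values in $B'$, they are congruent modulo $pB'$, and $B'[1/p]=B_c$.

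The two pull-backs of $(X,D)$ to $B'/p$ therefore coincide. Base change gives isomorphisms
\begin{equation*}
K\otimes^L_BB_c\simeq(K\otimes^L_BF)\otimes_FB_c\tag{3.2.1}
\end{equation*}
compatible with the standard maps. Represent the localization of $K$ at $\mathfrak m$ by a minimal finite free complex. Comparing the lengths of the cohomology modules in (3.2.1) shows that its differential is zero modulo every $\mathfrak m^c$, hence zero. So $H^q(K)[1/p]$ is free at $\mathfrak m$ and commutes with base change.

Now consider a map of finite free $B[1/p]_{\mathfrak m}$-modules whose reduction modulo every $\mathfrak m^c$ is isomorphic to the scalar extension of an $F$-linear map. Its cokernel is free by the local flatness criterion. Its kernel and image are then direct summands, and they commute with base change. Each operation in (\ref{defi:std}) takes the kernel or the image of a map between modules, or quotients of modules, already constructed. The assertion follows from (3.2.1) by induction on the number of operations.
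\end{proof}

For a standard submodule $M$ and a point $s\in S_0$, let $r_M(s)$ be the dimension of $M$ for the fiber over a perfect extension of the residue field of $s$. By base change it does not depend on the extension.

\begin{theo}\label{theo:rk}
Let $(R,I)$ be arbitrary.

$(1)$ The function $r_M$ is locally constant. The module $H^q(K)[1/p]$ is finite projective, and $M$ is a direct summand of rank $r_M$ which commutes with base change.

$(2)$ For each $s\in S_0$ there is a proper pair over a finite field for which every $M$ has dimension $r_M(s)$.
\end{theo}

\begin{proof}
By (\ref{prop:dwork}) we may assume that $I=pR$. This replaces the fibers by Frobenius twists and does not change $r_M$. The pair, with its components, its charts and their transition functions, is given by finitely many data. Hence it descends to a finitely generated ring
$$R_0={\mathbb F}_p[x_1,\ldots,x_a]/(h_1,\ldots,h_b)\subset R/p.$$
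After decomposing $S$ into open and closed parts, we may assume that $\Spec R_0$ is connected.

We claim that $r_M$ is constant on $\Spec R_0$. Let $Y\to\Spec R_0$ be a morphism from a smooth connected affine ${\mathbb F}_p$-scheme, and let $B_Y$ be a smooth $p$-adic lift of its coordinate ring. This ring is a domain, and each point of $Y$ with values in a perfect field $\kappa$ lifts to $B_Y\to W(\kappa)$. By (\ref{prop:ft}), $r_M$ is constant on the image of $Y$. Any two closed points of $\Spec R_0$ are joined by a chain of such images, with $Y$ a curve. Every point lies in such an image together with a closed point. This proves the claim; denote the value by $r_M$. A closed point of $\Spec R_0$ gives (2).

Lift the $h_i$ to $\Z_p[x]$ and the $x_i$ to $R$. Writing $h_i(x)=py_i$ in $R$, we obtain a homomorphism
$$B:=\Z_p\langle x,y\rangle/(h_i-py_i)\lo R.$$
Since $B/p=R_0[y]$, our pair is a base change of a pair over $(B,pB)$. By (\ref{prop:ft}) it only remains to compute the rank of $M$ at each homomorphism $B\to\cO_F$, with $F/\Q_p$ finite.

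Let $\psi\colon R_0\to\cO_F/p$ be the induced map. By (\ref{prop:dwork}), composing $\psi$ with Frobenius does not change the rank. After enough such compositions, $\psi$ factors through the residue field $\kappa\subset\cO_F/p$. The pair is then a base change from $W(\kappa)$, so the rank is $r_M$.
\end{proof}

\section{Degenerations of the two spectral sequences}\label{sec:deg}

In this section we prove (\ref{theo:base}) and describe (1.0.1) over a field.

Let $V$ be a finite-dimensional graded vector space with an endomorphism $N$ of degree $-2$. We say that $V$ is {\it centered at} $w$ if $N^e\colon V_{w+e}\to V_{w-e}$ is bijective for all $e\geq0$.

\begin{lemm}\label{lemm:cent}
Let $f\colon V\to V'$ be a graded map commuting with $N$, with $V$ and $V'$ centered at $w$ and $w'$. If $w'=w$, then its kernel and cokernel are centered at $w$. If $w'<w$, then $f=0$.
\end{lemm}

\begin{proof}
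The space $V$ is generated under $N$ by its primitive vectors, that is, the $v\in V_{w+e}$ with $e\geq0$ and $N^{e+1}v=0$. If $w'=w$, then $f$ respects the primitive decompositions, which gives the first assertion. If $w'<w$, then $N^{e+1}$ is injective on $V'_{w+e}$, so $f(v)=0$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{theo:base})}]
By (\ref{theo:rk}), an inclusion of standard submodules which is an equality at one point is an equality over $S$. This gives (2). The first assertion of (1) also follows from (\ref{theo:rk}).

For a filtration $Q$, the vanishing of $d_r$ says that $H^q(Q_w/Q_{w-r-1})$ and $H^q(Q_w/Q_{w-r})$ have the same image in $H^q(Q_{w+r-1}/Q_{w-1})$. For $Q=P$ or $P^D$ this is an equality of standard submodules. By (2.1.1), so is the purity of $D^{(k)}$. Hence we may prove the remaining assertions over a finite field.

There the linearized Frobenius acts on the $c$-th rational crystalline cohomology of a proper smooth scheme with eigenvalues of weight $c$ (\cite{KM}, \cite{CL}). By (2.1.2), $H^q(\gr^P_wA)[1/p]$ has weight $q+w$. So the spectral sequence of $P$ degenerates at $E_2$, and $P$ is split by the grading by Frobenius weights. The same holds for each $P^D_kA$.

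Now consider
$$E_1^{-k,q+k}=H^{q-k}(D^{(k)})(-k)\Longrightarrow H^q.$$
It is a spectral sequence of graded spaces with an operator $N$. Under the hypothesis of (3), $E_1^{-k,q+k}$ is centered at $q+k$. The differential $d_r$ changes $q+k$ by $1-r$. By (\ref{lemm:cent}), $E_2^{-k,q+k}$ is centered at $q+k$, and $d_r=0$ for $r\geq2$. This proves (3).
\end{proof}

From now on the base is $W(\kappa)$, with $\kappa$ algebraically closed. Set $K_0=W(\kappa)[1/p]$. Write $H^c(V)$ for rational crystalline cohomology, and set $H^c_{m,k}=H^c(V_{m,k})$. By (2.1.2), the $E_1$-complex of $(A,P)$ is
$$E=\bigoplus_{c,i,j,k\geq0}H^c_{i+j,k}[i,j].$$
Here $[i,j]$ only labels the summand, which has degree $c+i+j+k$ and weight $c+2i+2k$. By \cite[(14.2)]{N1} and the definition of $\nu$,
\begin{align*}
d(x[i,j])&=(\rho x)[i,j+1]+(\gamma x)[i-1,j]+(gx)[i,j],\tag{4.1.1}\\
N(x[i,j])&=x[i-1,j+1].
\end{align*}
Terms with a negative index are zero. The map $\rho\colon H^c_{m,k}\to H^c_{m+1,k}$ is the alternating sum of the restrictions. The maps
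$$\gamma\colon H^c_{m,k}\lo H^{c+2}_{m-1,k},\qquad g\colon H^c_{m,k}\lo H^{c+2}_{m,k-1}$$
are alternating sums of Gysin maps. Up to a sign depending only on $(c,m,k)$, $\gamma$ is the Poincar\'e adjoint of $\rho$. The identity $d^2=0$ gives
\begin{gather*}
\rho^2=\gamma^2=g^2=0,\qquad\rho g+g\rho=\gamma g+g\gamma=0,\tag{4.1.2}\\
\rho\gamma+\gamma\rho=0\quad\text{on }H^c_{m,k}\text{ for }m\geq1.
\end{gather*}
Let $F_kE$ be the subcomplex of the summands whose last index is at most $k$.

\begin{prop}\label{prop:E}
The space $\gr^P_w\gr^{P^D}_kH^q$ is the weight $w$ part of $\gr^F_kH^q(E)$, compatibly with $N$.
\end{prop}

\begin{proof}
The $E_1$-complex of $(P^D_kA,P)$ is $F_kE$. Over a finite field its spectral sequence degenerates at $E_2$, and $H^q(P^D_kA)[1/p]\to H^q$ is strict for $P$, by Frobenius weights. Both facts are equalities of standard submodules, so they hold over $\kappa$ by (\ref{theo:rk}). Hence $\gr^P(P^D_kH^q)$ is the image of $H^q(F_kE)\to H^q(E)$.
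\end{proof}

\section{Index theorems on the strata}\label{sec:ind}

In this section $X$ is projective with ample class $L$, and $a\in\{0,1\}$. We treat $H^0$ and $H^1$ of the strata by the same argument.

Let $\mathcal C_0$ be the category of finite-dimensional $\Q$-vector spaces, and let $\mathcal C_1$ be that of abelian varieties over $\kappa$ up to isogeny. Both are semisimple. They have exact faithful realizations in $K_0$-vector spaces, namely $M\mapsto M\otimes K_0$ and $M\mapsto H^1(M^\vee)$. We identify an object with its realization. We call a subspace or a linear map {\it rational} if it comes from $\mathcal C_a$. A {\it polarization} is a positive definite symmetric form if $a=0$, and a rational polarization in the usual sense if $a=1$. It gives a bilinear form on the realization which is nondegenerate on every rational subspace. Orthogonal complements of rational subspaces, and adjoints of rational maps, are rational.

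Let $V$ be a stratum of dimension $r\geq a$. Then $H^a(V)$ is the realization of $\Q$ or of $\Pic^0(V)_{\rm red}$, and restrictions are rational. The form
$$(x,y):=\int_VxyL^{r-a}$$
is a polarization. For $a=1$ this is seen on a smooth complete intersection curve $C\subset V$: the map $\Pic^0(V)_{\rm red}\to\Pic^0(C)$ has finite kernel, and the form is a positive multiple of the pull-back of the principal polarization.

If $r>a$, define $\lambda\colon H^{a+2}(V)\to H^a(V)$ by
$$(\lambda z,y)=\int_VzyL^{r-a-1}.$$
Then $\lambda(Lx)=x$, and $\Ker\lambda$ is the primitive part, which is zero for $r=a+1$. If $r\leq a$, then $H^{a+2}(V)=0$ and we set $\lambda=0$. For a boundary divisor $\iota\colon V'\to V$, the map $\lambda\iota_*$ is the adjoint of $\iota^*$, so it is rational. Set
$$\pi:=\sum_{V'}(\iota_*-L\lambda\iota_*)\colon\bigoplus_{V'}H^a(V')\lo\Ker\lambda.$$
For $a=0$, let $J(V)$ be the $K_0$-span of the primitive rational divisor classes. For $a=1$, let $J(V)$ be the image of $\pi$.

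\begin{defi}
We say that $V$ satisfies $(I_a)$ if $J(V)$ is the realization of an object of $\mathcal C_a$ for which $\pi$ is rational and $-\int_Vzz'L^{r-a-2}$ is a polarization. The condition is empty if $J(V)=0$.
\end{defi}

\begin{prop}\label{prop:ind}
Every stratum satisfies $(I_0)$. A stratum $V$ satisfies $(I_1)$ if $\dim V\leq2$, if $b_3(V)=b_1(V)$, or if $V$ has a lift.
\end{prop}

\begin{proof}
By the Hodge index theorem, the form in $(I_0)$ is positive definite on the primitive part of ${\rm NS}(V)_\Q$. In particular this part, tensored with $K_0$, injects into $H^2(V)$. This gives $(I_0)$. In the first two cases for $(I_1)$ we have $\Ker\lambda=0$.

Suppose that $V$ has a lift. Descend its generic fiber to a finitely generated field, and embed that field in $\mathbb C$. There $\pi$ is a morphism of rational Hodge structures
$$\bigoplus_{V'}H^1(V'_{\mathbb C},\Q)\lo H^3(V_{\mathbb C},\Q)_{\rm prim}(1).$$
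Its kernel defines an abelian subvariety of $\prod\Pic^0(V'_{\mathbb C})$. By the Hodge--Riemann relations, $-\int zz'L^{r-3}$ polarizes the quotient. The subvariety and the polarization are defined over a finite extension of the fraction field of the base ring.

These Picard varieties have good reduction, and their reductions are isogenous to the $\Pic^0(V')_{\rm red}$. So the subvariety, the quotient and its polarization specialize to $\kappa$. The isomorphism between the crystalline cohomology of the special fiber and the de Rham cohomology of the generic fiber \cite{BO} respects pull-backs, products and Chern classes. Hence it respects traces and Gysin maps. It therefore identifies the specialized quotient with $J(V)$, together with its form.
\end{proof}

Fix $k$ and set $C^m=C^m_k:=H^a_{m,k}$. Let $\rho^\dagger$ be the adjoint of $\rho$ on the complex $C^\bullet$ of polarized objects. We have
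\begin{equation*}
\rho^\dagger=\pm\lambda\gamma,\qquad C^m=\rho C^{m-1}\oplus T^m\oplus\rho^\dagger\rho C^m,\tag{5.2.1}
\end{equation*}
where $T^m=T^m_k:=\Ker\rho\cap\Ker\rho^\dagger$. The decomposition is orthogonal and rational. Consequently
\begin{equation*}
\Ker\rho\cap\Ker\gamma\subset T^m\overset{\sim}{\lo}H^m(C^\bullet).\tag{5.2.2}
\end{equation*}
This does not use $(I_a)$.

For the next two lemmas, assume that all strata satisfy $(I_a)$. Then
$$Y^m_k:=\bigoplus_{V\subset V_{m,k}}\bigl(LH^a(V)\oplus J(V)\bigr)\subset H^{a+2}_{m,k}$$
is an object of $\mathcal C_a$, the sum being over connected components. The maps $\gamma\colon C^{m+1}_k\to Y^m_k$ and $g\colon C^m_{k+1}\to Y^m_k$ are rational.

\begin{lemm}\label{lemm:harm}
We have $\gamma T^m=0$. Hence the inclusion in $(5.2.2)$ is an equality.
\end{lemm}

\begin{proof}
We may assume that $m\geq1$. The subspace $\gamma T^m$ is rational, and it is primitive by (5.2.1). So it is zero unless $r:=\dim V_{m-1,k}\geq a+2$. In that case, for $x,y\in T^m$, (4.1.2) gives
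$$\int\gamma x\cdot\gamma y\cdot L^{r-a-2}=\pm\int x\cdot\rho\gamma y\cdot L^{r-a-2}=\mp\int x\cdot\gamma\rho y\cdot L^{r-a-2}=0.$$
By $(I_a)$, $\gamma T^m=0$.
\end{proof}

\begin{lemm}\label{lemm:dd}
Let $Z^m$ be the largest rational subspace of $Y^m_k$ killed by $\rho$ and $\gamma$. Then
$$Z^m\cap\bigl(\rho H^{a+2}_{m-1,k}+\gamma C^{m+1}\bigr)=\gamma\rho C^m.$$
\end{lemm}

Here $H^{a+2}_{m-1,k}$ is the whole cohomology group, including its transcendental classes.

\begin{proof}
We may assume that $r:=\dim V_{m,k}>a$. The subspaces $\gamma\rho C^m$ and $LT^m$ are rational. By (4.1.2) and (\ref{lemm:harm}) they lie in $Z^m$. In particular, the right-hand side is contained in the left-hand side.

For $z\in Z^m$ and $y\in C^{m-1}$ we have
$$(\lambda z,\rho y)=\pm\int\gamma z\cdot y\cdot L^{r-a-1}=0.$$
Hence $\lambda Z^m\subset T^m+\rho^\dagger\rho C^m=\lambda(LT^m+\gamma\rho C^m)$. It follows that
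$$Z^m=\gamma\rho C^m+LT^m+Z_0,\qquad Z_0:=Z^m\cap\Ker\lambda.$$
The subspace $Z_0$ is rational and primitive.

Suppose that $z=\gamma\rho x+Lu+z_0$, with $u\in T^m$ and $z_0\in Z_0$, lies in the sum of the images of $\rho$ and $\gamma$. Then so does $Lu+z_0$. By adjunction, this class has zero Poincar\'e pairing with every class killed by both $\rho$ and $\gamma$. Pairing with $L^{r-a-1}T^m$ gives $(u,T^m)=0$, so $u=0$. If $r=a+1$, then $Z_0=0$. Otherwise, pairing with $L^{r-a-2}Z_0$ gives $z_0=0$ by $(I_a)$.
\end{proof}

\section{Extreme weights}\label{sec:ext}

In this section we prove (\ref{theo:ext}) and (\ref{theo:loc}). We keep the notation of \S\ref{sec:ind}, and we use (\ref{prop:E}) throughout.

\begin{prop}\label{prop:low}
Let $e=q-k-a\geq1$. Then $\nu^e_{q,k}$ is injective. It is bijective if all strata satisfy $(I_a)$.
\end{prop}

\begin{proof}
The source has weight $2q-a$. A summand $H^c_{i+j,k'}[i,j]$ of degree $q$ has this weight exactly when $c+2j=a$, that is, when $c=a$ and $j=0$. There are no coboundaries, since the weights in degree $q-1$ are at most $2q-2$. So the source is the space of those $x_0\in C^e_k$ which extend to a cocycle
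$$\sum_{l=0}^kx_l[e+l,0],\qquad x_l\in C^{e+l}_{k-l}.$$
By (4.1.1), the cocycle conditions are
\begin{equation*}
\rho x_l=0,\qquad\gamma x_0=0,\qquad\gamma x_{l+1}+gx_l=0\quad(0\leq l<k).\tag{6.1.1}
\end{equation*}

The target has weight $2k+a$. In this weight $F_kE=E$, and $\gr^F_kE$ is the complex $(C^\bullet_k[0,\bullet],\rho)$. So the target is the subspace of $H^e(C^\bullet_k)$ formed by the classes which lift to $H^q(E)$. The map $\nu^e_{q,k}$ sends $x_0$ to its class. It is injective by (5.2.2).

Assume $(I_a)$. Represent an element of the target by $x_0\in T^e_k$. By (\ref{lemm:harm}), $\rho x_0=\gamma x_0=0$. If $k=0$ we are done, so let $k\geq1$. Since the class lifts to $H^q(E)$, the element $(gx_0)[0,e]$ is a coboundary in $\gr^F_{k-1}E$. Hence
$$gx_0\in\rho H^{a+2}_{e-1,k-1}+\gamma C^{e+1}_{k-1}.$$
The subspace $gT^e_k$ is rational and is killed by $\rho$ and $\gamma$. By (\ref{lemm:dd}), $x_0$ belongs to the rational subspace
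$$U_0:=\{x\in T^e_k\mid gx\in\gamma\rho C^e_{k-1}\}.$$
For $0\leq l<k$ define further rational subspaces by
$$U_{l+1}:=\{y\in\rho C^{e+l}_{k-l-1}\mid\gamma y\in gU_l\}.$$
The subspace $gU_{l+1}$ is rational. It lies in the image of $\rho$, because $g\rho=-\rho g$, and so it is killed by $\rho$. It is also killed by $\gamma$, because $\gamma gU_{l+1}\subset g^2U_l=0$. Applying (\ref{lemm:dd}) again, we obtain
$$gU_l\subset\gamma\rho C^{e+l}_{k-l-1}\qquad(0\leq l<k).$$
Thus, given $x_l\in U_l$, there is an $x_{l+1}\in U_{l+1}$ with $\gamma x_{l+1}=-gx_l$. Starting from $x_0$, this solves (6.1.1).
\end{proof}

For the degrees above $n$ we dualize $E$. By Poincar\'e duality, the dual of $H^c_{i+j,k}[i,j]$ is $H^{c'}_{i+j,k}$, where $c'=2(n-i-j-k)-c$. Label it by $[j,i]$. If the original summand has degree $q$ and weight $w$, attach to its dual the numbers
\begin{equation*}
b:=2n-q-k=c'+i+j,\qquad w':=2n-w=c'+2j.\tag{6.1.2}
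\end{equation*}
The transposes of $\rho$ and $\gamma$ are $\pm\gamma$ and $\pm\rho$. The transpose of $N$ is given by the same formula as $N$. We have $2k\leq w\leq2q$ and $0\leq w'\leq2b$, which gives
\begin{equation*}
|w-(q+k)|\leq\omega(q,k).\tag{6.1.3}
\end{equation*}

\begin{prop}\label{prop:high}
Let $e=2n-q-k-a\geq1$. If all strata satisfy $(I_a)$, then $\nu^e_{q,k}$ is bijective.
\end{prop}

\begin{proof}
Let $G_r^{k,b}$ be the dual of the spectral sequence of $(E,F)$, indexed by (6.1.2) and graded by $w'$. Its differentials
$$d_r\colon G_r^{k,b}\lo G_r^{k+r,b-r+1}$$
preserve $w'$ and commute with $N$. We show by induction on $r$ that
\begin{equation*}
N^{b-a}\colon(G_r^{k,b})_{2b-a}\lo(G_r^{k,b})_a\tag{6.2.1}
\end{equation*}
is bijective for all $k$ and all $b\geq a$.

For $r=1$ this is the map $\Ker\rho\cap\Ker\gamma\to H^{b-a}(C^\bullet_k)$, which is bijective by (\ref{lemm:harm}). Since $d_1$ preserves $b$, the assertion passes to $r=2$.

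Assume it for some $r\geq2$. The target of $d_r$ has $w'\leq2b-2$, so $d_r$ vanishes on the source of (6.2.1). By surjectivity it vanishes on the target of (6.2.1). Thus $d_r$ is zero on all terms with $w'=a$. If $y$ in the source of (6.2.1) is a $d_r$-boundary, then $N^{b-a}y$ is a $d_r$-boundary with $w'=a$. It is therefore zero, and $y=0$ by injectivity. So neither side of (6.2.1) changes in passing to $G_{r+1}$.

For large $r$, (6.2.1) is the transpose of $\nu^e_{q,k}$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{theo:ext})} and {\rm(\ref{theo:loc})}]
By (\ref{theo:base}) (2) we may work with the fiber at $s$. The case $e=0$ is trivial. For $e>\omega(q,k)$ both sides of (1.0.1) vanish by (6.1.3). For $e=\omega(q,k)$, apply (\ref{prop:ind}) and then (\ref{prop:low}) or (\ref{prop:high}) with $a=0$. The injectivity for $e=q-k-1$ is the first part of (\ref{prop:low}) with $a=1$.

Under the hypothesis of (\ref{theo:loc}), all strata satisfy $(I_1)$ by (\ref{prop:ind}). The same two propositions with $a=1$ then settle $e=\omega(q,k)-1$.
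\end{proof}

\section{SNCL threefolds}\label{sec:three}

In this section we treat the one map on the cohomology of a threefold that \S\ref{sec:ext} leaves open.

\begin{proof}[Proof of {\rm(\ref{theo:three})}]
For $k\geq1$, $D^{(k)}_s$ has dimension at most $2$, so it is pure by (\ref{theo:loc}). By (\ref{theo:base}) (3) it suffices to prove that $X_s$ is pure. Thus let $D=\emptyset$, and omit the index $k$. By (\ref{theo:loc}) only $\nu^1_{3,0}$ remains. Its source and target have the same dimension by the duality (6.1.2). We prove that it is injective, using \S\ref{sec:ind} with $a=0$.

Set $B:=\rho H^2_0\subset H^2_1$. By Poincar\'e duality, $B\cap\Ker\gamma=B\cap B^\perp$, where $\perp$ refers to the cup product on the double surfaces. We claim that this is a rational subspace of ${\rm NS}(V_{1,0})\otimes K_0$.

Enlarge the base ring of the lifts so that all divisor classes on their geometric generic fibers are defined. Extend scalars and use the comparison with de Rham cohomology. For each component $V$, its lift gives a decomposition of $H^2(V)$ into the span of the liftable divisor classes and the transcendental part. Let $B_{\rm alg}$ and $B_{\rm tr}$ be the images under $\rho$ of the sums of these two parts. The subspace $B_{\rm alg}$ is rational.

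The transcendental part of $H^2(V)$ has no nonzero quotient Hodge structure of type $(1,1)$. By semicontinuity of $h^2(\cO)$, it therefore restricts to zero on the double surfaces satisfying $(a)$ or $(b)$. Each of the other double surfaces has a single lift, by $(c)$. So $B_{\rm tr}$ comes from a Hodge substructure of the transcendental cohomology of these lifts. By the Hodge--Riemann relations, the cup product is nondegenerate on $B_{\rm tr}$. Moreover $B_{\rm tr}$ is orthogonal to $B_{\rm alg}$, whose components on these surfaces are spanned by liftable divisor classes. Hence
$$B\cap B^\perp=B_{\rm alg}\cap B_{\rm alg}^\perp.$$
This is rational, as claimed. It is killed by $\rho$ and $\gamma$, so (\ref{lemm:dd}) gives
\begin{equation*}
B\cap\Ker\gamma\subset\gamma\rho H^0_1.\tag{7.0.1}
\end{equation*}

A cocycle of degree $3$ and weight $4$ has the form $\xi=x[1,0]+c[2,1]$, with $x\in H^2_1$ and $c\in H^0_3$. Suppose that $N\xi$ is a coboundary. By (4.1.1), there are $y\in H^2_0$ and $u\in H^0_2$ with
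$$x=\rho y+\gamma u,\qquad c=\rho u.$$
Subtracting $d(u[2,0])$, we may assume that $\xi=(\rho y)[1,0]$. The cocycle condition gives $\gamma\rho y=0$. By (7.0.1), $\rho y=\gamma\rho v$ for some $v\in H^0_1$. Then $\xi=d((\rho v)[2,0])$, so its class is zero.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{coro:p})}]
A linear projection embeds each stratum in ${\mathbb P}^{2n+1}_\kappa$. The smooth connected subvarieties of ${\mathbb P}^{2n+1}$ of degree at most $d$, in all characteristics together, have finitely many Hilbert polynomials \cite{K}. Hence the tuples consisting of such a variety and at most $d$ smooth connected divisors in it, each of degree at most $d$, are parametrized by a scheme $\mathcal H$ of finite type over $\Z$.

By generic flatness, $\mathcal H$ is flat at all primes greater than some $p_0(n,d)$. For such $p$, every $\kappa$-point of $\mathcal H$ lifts to a discrete valuation ring finite and flat over $W(\kappa)$. So every stratum has a lift. Since there are finitely many strata, we may use one ring for all of them. Now apply (\ref{theo:loc}) and (\ref{theo:three}).
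\end{proof}

\begin{rema}
For an arbitrary projective pair, we have not proved (\ref{conj}) in the range $1\leq e\leq\omega(q,k)-1$. The last value in this range would follow from $(I_1)$ for all strata, which is a statement of the type of the Hodge standard conjecture. For smaller $e$ the transcendental part of $H^2$ of the strata enters, and the categories $\mathcal C_0$ and $\mathcal C_1$ no longer suffice.
\end{rema}

\end{document}
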